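\documentclass[12pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Conf}{\mathcal{C}}
\newcommand{\Pos}{\mathcal{P}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\hgt}{ht}

\title[Positivity of Jack and Macdonald structure constants]{Positivity of Jack and Macdonald structure constants for horizontal strips and two-row partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the coefficient of $P_\la$ in a product $P_\mu P_\nu$ of Macdonald polynomials is nonnegative for all $0<q\le t<1$ in two cases: when $\la/\mu$ is a horizontal strip and $\nu$ is arbitrary, and when $\nu$ has at most two rows and $\la,\mu$ are arbitrary. In particular, all structure constants in three variables are nonnegative. The same holds for Jack polynomials with any real $\alpha\ge1$. These results follow from a positivity property of monomial symmetric functions of the Pieri operators, which we prove by wall-crossing on the configuration space of points in the plane.
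\end{abstract}

\maketitle

\section*{Introduction}

This paper concerns the signs of the coefficients in a product of two Jack or Macdonald polynomials. Let $P_\la=P_\la(x;q,t)$ be the monic Macdonald symmetric function \cite{Mac}, and write
\[
P_\mu P_\nu=\sum_\la c^\la_{\mu\nu}P_\la .
\]
For $q=t$ the $c^\la_{\mu\nu}$ are the Littlewood--Richardson numbers. Putting $t=q^r$ and letting $q\to1$ gives the structure constants of Jack polynomials with parameter $\alpha=1/r$. Stanley \cite{St} conjectured that the latter become polynomials in $\alpha$ with nonnegative integer coefficients after multiplication by a product of hooks. Even the inequality $c^\la_{\mu\nu}\ge0$ for real $\alpha>0$, or for $0<q,t<1$, is open. It is the inequality needed to extend the addition and multiplication of random matrices to general $\beta$; see \cite[Conjecture 2.1]{GM}.

Nonnegativity is known at special parameters, such as $\alpha=\frac12,1,2$, where the $P_\la$ are spherical functions, and $q=0$ \cite{Sch}. For general parameters it follows from the Pieri rules when $\nu$ is a row or a column. It also follows from product formulas in certain families with Littlewood--Richardson number one \cite{Naq,AM}; see \cite{Mic} for recent work beyond multiplicity one. There are general formulas \cite{Sa,Yip}, but their terms can have either sign.

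We take our cue from work of Naqvi and Sahi \cite{NS} on the Jack binomial coefficients. Up to an explicit factor, these are the coefficients of $P_\la$ in $e_1^kP_\mu$. When $\la/\mu$ consists of two rows with no common column, the formula of \cite{NS} is a sum of positive multiples of the products $\prod_{i=0}^{\ell-1}(i+r)(i+1-r)$. All of its terms are therefore nonnegative for $r\le1$. We show that in this range of parameters there is a positive expansion for any number of rows, and with $e_1^k$ replaced by any symmetric polynomial with nonnegative coefficients.

\begin{thm}\label{thm:gap}
Let $0<q\le t<1$. Let $f$ be a symmetric polynomial in $n$ variables with nonnegative coefficients, and let $d\in\Z_{\ge0}^n$. There is a power series $L_{f,d}$, with nonnegative coefficients and constant term $[x^d]f$, such that
\[
[P_\la]\,fP_\mu=L_{f,d}\bigl(q^{\mu_1-\la_2},\dots,q^{\mu_{n-1}-\la_n}\bigr)
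\]
whenever $\la$ has at most $n$ rows and $\la/\mu$ is a horizontal strip with $\la-\mu=d$. In particular, for every horizontal strip $\la/\mu$ and every partition $\nu$,
\[
c^\la_{\mu\nu}\ \ge\ [x^{\la-\mu}]P_\nu\ \ge\ 0 .
\]
\end{thm}

Our second result allows the rows of $\la/\mu$ to overlap.

\begin{thm}\label{thm:overlap}
Let $0<q\le t<1$. If $\nu$ has at most two rows, then $c^\la_{\mu\nu}\ge0$ for all $\la$ and $\mu$. More generally, $c^\la_{\mu\nu}\ge0$ if $\nu$ has at most $N$ rows and each column of $\la/\mu$ has $0$, $1$ or $N$ boxes.
\end{thm}

\begin{cor}\label{cor:products}
Let $0<q\le t<1$. In $n$ variables, $P_\mu P_\nu$ is a nonnegative combination of Macdonald polynomials if $n\le3$, or if $\mu_i-\mu_{i+1}\ge\nu_1$ for all $i<n$.
\end{cor}

These inequalities pass to the Jack limit for every $\alpha\ge1$. By Macdonald's duality \cite[VI.7]{Mac}, the inequalities $c^\la_{\mu\nu}\ge0$ of both theorems hold for $0<t\le q<1$, and for $\alpha\le1$, with rows and columns interchanged. The Littlewood--Richardson numbers in all of these families are unbounded.

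Table \ref{tab:ex} shows the Jack limit in an example where the Littlewood--Richardson number for $\nu=(2,1)$ is two. Here $m_\nu$ is the monomial symmetric function.

\begin{table}[h]
\caption{The horizontal strip $\la=(3,2,1)$, $\mu=(2,1)$}\label{tab:ex}
\renewcommand{\arraystretch}{2.2}
\begin{tabular}{|c||c|c|}
\hline
$\nu$ & $[P_\la]\,m_\nu P_\mu$ & $c^\la_{\mu\nu}$\\
\hline\hline
$(1,1,1)$ & $1$ & $1$\\
$(2,1)$ & $\dfrac{6(1-r)(2+7r+2r^2)}{(2+r)(1+2r)(3+2r)}$ & $\dfrac{6(2+11r+2r^2)}{(2+r)(1+2r)(3+2r)}$\\
$(3)$ & $\dfrac{6(1-r)^2(2+7r+2r^2)}{(2+r)^2(1+2r)(3+2r)}$ & $\dfrac{6(1+2r)(2+3r)}{(1+r)(2+r)^2(3+2r)}$\\[6pt]
\hline
\end{tabular}
\end{table}

Both hypotheses are needed in the first part of Theorem \ref{thm:gap}, since
\[
[P_{(2,1)}]\,m_{(2)}P_{(1)}=\frac{(1+q)(t-q)}{1-q^2t},\qquad
[P_{(1,1)}]\,m_{(2)}=-\frac{(1+q)(1-t)}{1-qt}.
\]
We do not prove nonnegativity for all triples. Our results also concern real values of the parameters, and do not settle the coefficientwise conjectures of Stanley \cite{St} and Sahi \cite{Sa}.

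The main step is Theorem \ref{thm:op}, which says that a monomial symmetric function of the Pieri operators has a positive expansion. It is formally parallel to the Stanley--Stembridge conjecture, proved by Hikita \cite{Hi}, and to the graded version treated in \cite{OA}; we use neither result. The factorizations and flows in our proof come from the wall-crossing structures of Kontsevich and Soibelman \cite{KS}. The positivity argument adapts the perturbation method of \cite{GPS} and the broken lines used in \cite{GHKK}. For $n=2$ our walls are those that Bousseau \cite{Bo} attached to the skein algebra of the punctured torus. What we add is the construction for all $n$, its identification with the Pieri operators, and the application to structure constants.

Section \ref{sec:back} recalls the Pieri rule and states Theorem \ref{thm:op}. Section \ref{sec:walls} introduces wall systems and their sections. We construct them for two points in Section \ref{sec:two}, and for any number of points in Section \ref{sec:general}. In Section \ref{sec:pos} we prove their positivity and deduce Theorem \ref{thm:op}. Sections \ref{sec:gap} and \ref{sec:overlap} contain the proofs of Theorems \ref{thm:gap} and \ref{thm:overlap}.

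\section{Background}\label{sec:back}

We fix $n$ and a real number $0<q<1$, and put
\[
[k]=\frac{q^{k/2}-q^{-k/2}}{q^{1/2}-q^{-1/2}},
\]
which is positive for $k>0$. We write $\eps_1,\dots,\eps_n$ for the unit vectors in $\Z^n$, and $\eps_I=\sum_{i\in I}\eps_i$.

\subsection{Macdonald Polynomials}

Let $\ka$ be an indeterminate. Define $\phi$ and $\gamma_k\in\ka\R[\ka]$ by
\[
\phi(z)=1+\ka\sum_{k\ge1}[k]z^k,\qquad \log\phi(z)=\sum_{k\ge1}[k]\gamma_kz^k .
\]
Thus $\gamma_1=\ka$. At the value $\ka_0=q^{-1/2}(1-t)(1-q/t)$ we have
\begin{equation}\label{eq:phi}
\phi(z)=\frac{(1-q^{1/2}t^{-1}z)(1-q^{-1/2}tz)}{(1-q^{1/2}z)(1-q^{-1/2}z)},\qquad
\gamma_k=\frac{(1-t^k)(1-q^kt^{-k})}{q^{k/2}\,k\,[k]},
\end{equation}
and the series $\phi$ converges for $|z|<q^{1/2}$. Let $\Pos\subset\R[\ka]$ be the set of polynomials in $\gamma_1,\gamma_2,\dots$ with nonnegative real coefficients. By \eqref{eq:phi}, every element of $\Pos$ is nonnegative at $\ka_0$ when $q\le t<1$.

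We need three facts from \cite[VI.6--7]{Mac}, valid for $0<q,t<1$.

\begin{enumerate}
\item[(M1)] In $n$ variables, with $\phi$ the rational function in \eqref{eq:phi},
\[
e_kP_\mu=\sum_I P_{\mu+\eps_I}\prod_{i<j,\ i\notin I,\ j\in I}\phi\bigl(q^{\mu_i-\mu_j-1/2}\,t^{j-i}\bigr).
\]
The sum is over the $k$-subsets $I$ for which $\mu+\eps_I$ is a partition.
\item[(M2)] We have $P_{\la/\mu}=\sum_T\psi_Tx^T$, summed over semistandard tableaux of shape $\la/\mu$. View $T$ as a sequence of horizontal strips. A strip added to the shape $\pi$ contributes to $\psi_T$ one factor $\psi(\pi'_i-\pi'_j,\,j-i)$ for each pair of columns $i<j$ such that it meets column $j$ but not column $i$. Here $\pi'$ is the conjugate partition, and $\psi$ is the factor in (M1) with $q$ and $t$ interchanged. These factors are positive, so $P_\nu$ has nonnegative coefficients.
\item[(M3)] The coefficient of $P_\nu$ in $P_{\la/\mu}$ is a positive multiple of $c^\la_{\mu\nu}$.
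\end{enumerate}

\subsection{Pieri Operators}

Let $M=(\Z^2)^n$. We call its elements \emph{exponents} and write them as $g=(g_1,\dots,g_n)=(a;b)$, where $g_i=(a_i,b_i)$. Put $Z^g=X^aY^b$, a monomial in commuting variables $X_i,Y_i$. Besides the ordinary product we use the associative product
\[
Z^g*Z^h=q^{\omega(g,h)/2}Z^{g+h},\qquad \omega(g,h)=\sum_i\det(g_i,h_i).
\]
With $\hat Z^g=Z^g/(q^{1/2}-q^{-1/2})$ we have
\begin{equation}\label{eq:comm}
\hat Z^g*Z^h-Z^h*\hat Z^g=[\omega(g,h)]\,Z^{g+h}.
\end{equation}
The \textbf{Pieri operators} are the series
\[
D_k=\sum_{|I|=k}X^{\eps_I}\prod_{i<j,\ i\notin I,\ j\in I}\phi(Y_j/Y_i),\qquad 1\le k\le n .
\]

\begin{thm}\label{thm:op}
The $D_k$ commute under $*$. For a real symmetric polynomial $f=p(e_1,\dots,e_n)$, let $D_f=p(D_1,\dots,D_n)$, computed with $*$. The $Y$-free part of $D_f$ is $f(X)$. If $f$ has nonnegative coefficients, then every coefficient of $D_f$ lies in $\Pos$.
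\end{thm}

\section{Walls and Sections}\label{sec:walls}

We view $M$ as a lattice in $V=(\R^2)^n$, and write points of $V$ as $u=(u_1,\dots,u_n)=(\xi;\eta)$. The symbol $\langle\,,\rangle$ denotes the Euclidean inner product, while $g^\perp=\{u:\omega(u,g)=0\}$. Let $\Delta_{ij}=\{u_i=u_j\}$, and let $\Conf$ be the complement in $V$ of all these \emph{diagonals}. Our plan is to attach to each $u\in\Conf$ a series $f_u$, which equals $f(X)$ when the points $u_i$ lie on a horizontal line and $D_f$ when they lie in order on a vertical line.

An ordering $\sigma$ of $\{1,\dots,n\}$ \emph{sorts} $\xi\in\R^n$ if $\xi_i\ge\xi_j$ whenever $i$ precedes $j$. Let $Q_\sigma$ be the monoid generated by the $\eps_j-\eps_i$ with $i$ preceding $j$. It consists of the $a\in\Z^n$ with total sum zero whose sum over each initial segment of $\sigma$ is at most zero. Note that
\begin{equation}\label{eq:neg}
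\langle\xi,a\rangle\le0\quad\text{if $\sigma$ sorts $\xi$ and $a\in Q_\sigma$.}
\end{equation}
A \emph{cone} is one of the finitely many sets $Q=Q_\sigma\times Q_\tau\subset M$. We call $h$ a \emph{summand} of $g$ if $h$ and $g-h$ lie in a common cone. Each exponent has finitely many summands.

Series over $\R[[\ka]]$ supported on finitely many translates of a cone $Q$ form an algebra under $*$. In it we have the group $G_Q$ of $*$-exponentials
\[
S=\exp_*\Bigl(\sum_{g\in Q\setminus0}\Omega(g)\hat Z^g\Bigr),\qquad \Omega(g)\in\ka\R[[\ka]].
\]
We refer to the $\Omega(g)$ as the \emph{coordinates} of $S$, and write $\Ad(S)F=S*F*S^{-1}$. If the only nonzero coordinates are $\Omega_k=\Omega(kg)$, $k\ge1$, then \eqref{eq:comm} gives
\begin{equation}\label{eq:ad}
\Ad(S)Z^h=Z^h\exp\Bigl(\sum_k\Omega_k\,[k\,\omega(g,h)]\,Z^{kg}\Bigr).
\end{equation}

For $u\in V$, the Baker--Campbell--Hausdorff formula gives a unique factorization
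\[
S=\pi_u^-(S)*\pi_u^0(S)*\pi_u^+(S)
\]
in which the coordinates of the three factors are supported where $\omega(u,\cdot)$ is negative, zero and positive, respectively. If $u\in g^\perp$, the $g$-coordinate of $\pi^0_u(S)$ is $\Omega(g)$ plus a \emph{correction}. This is a linear combination of products $\Omega(h_1)\cdots\Omega(h_p)$ with $p\ge2$ and $\sum h_i=g$, in which the $h_i$ are not all mutually $\omega$-orthogonal. It depends on $u$ only through the signs of $\omega(u,h)$ for the summands $h$ of $g$.

We say that an identity of series holds \emph{for $u'$ near $u$} if the identity for each coefficient of $\ka^jZ^g$ holds on a neighborhood of $u$, which may depend on $j$ and $g$. Since strict signs persist under small perturbations, uniqueness of the factorization gives
\begin{equation}\label{eq:trans}
\pi^0_{u'}(S)=\pi^0_{u'}\pi^0_u(S),\qquad
\pi^+_{u'}(S)=\pi^+_{u'}\pi^0_u(S)*\pi^+_u(S)\qquad\text{for $u'$ near $u$.}
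\end{equation}

\begin{defn}\label{def:wall}
A \textbf{wall system} on an open set $U\subset V$ is a family $(S_u)_{u\in U}$, with each $S_u$ in some $G_Q$, such that
\[
S_{u'}=\pi^0_{u'}(S_u)\qquad\text{for $u'$ near $u$.}
\]
We write $\Omega_u(g)$ for the coordinates of $S_u$; they vanish unless $u\in g^\perp$. A \textbf{section} is a family of series $(F_u)_{u\in U}$ such that
\[
F_{u'}=\Ad\bigl(\pi^+_{u'}(S_u)\bigr)F_u\qquad\text{for $u'$ near $u$.}
\]
Here $F_u$ must be supported in $A+Q$, where $S_u\in G_Q$ and the finite set $A\subset M$ is independent of $u$.
\end{defn}

We will construct both kinds of object one power of $\ka$ at a time.

\begin{lem}\label{lem:lift}
Suppose a wall system is given modulo $\ka^j$, with $j\ge1$, and fix $g$. Consider the condition that Definition \ref{def:wall} imposes on the coefficient of $\ka^j$ in $\Omega_u(g)$, as a function on $U\cap g^\perp$. This condition involves no other coefficient of order $j$, and only finitely many of lower order. It has a solution near every point, and any two solutions differ by a locally constant function. The same holds on $U$ for the coefficient of $\ka^jZ^g$ in a section of a given wall system.
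\end{lem}

\begin{proof}
The condition says that the values at $u'$ and at $u$ differ by the $\ka^j$ term of the correction. The correction is at least quadratic in the coordinates, so this term involves only lower orders. For a local solution near $u$, lift $S_u$ to any $\tilde S\in G_Q$ and take the relevant coefficient of $\pi^0_{u'}(\tilde S)$; it satisfies the condition by \eqref{eq:trans}. For sections, only lower orders occur because $S_u\equiv1$ modulo $\ka$, and a local solution comes from $\Ad(\pi^+_{u'}(S_u))\tilde F$ for a lift $\tilde F$ of $F_u$.
\end{proof}

Continuing a local solution around a loop changes it by a constant, its \emph{monodromy}. A global solution exists if all monodromies vanish. Our domains will be complements of finitely many subspaces of codimension two. By transversality, it is then enough to consider small loops around points that lie on just one subspace. Up to sign, the monodromy of such a loop is unchanged as the point moves within that subspace without meeting the others.

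We say that $g$ is \emph{admissible at $u$} if, for every integral linear form $\ell$ on $\R^2$ and every $\sigma$ sorting $\ell(u)=(\ell(u_i))_i$, we have $\ell(g)\in Q_\sigma$. The admissible exponents form a monoid $\Gamma_u$. It lies in $Q_\sigma\times Q_\tau$ whenever $\sigma$ sorts $\xi$ and $\tau$ sorts $\eta$. By \eqref{eq:neg}, $\langle u,g\rangle\le0$ for $g\in\Gamma_u$.

For $v\in\Z^2$, let $\rho^v_{ij}$ be the exponent with $-v$ in place $i$, $v$ in place $j$, and zero elsewhere. For primitive $v$ put
\[
E^v_{ij}=\exp_*\Bigl(\sum_{k\ge1}\gamma_k\hat Z^{k\rho^v_{ij}}\Bigr).
\]
By \eqref{eq:ad},
\begin{equation}\label{eq:E}
\Ad(E^v_{ij})Z^h=Z^h\,\phi\bigl(Z^{\rho^v_{ij}}\bigr)^{\pm1}\qquad\text{if }\omega(\rho^v_{ij},h)=\pm1 .
\end{equation}
Finally, call $g$ \emph{collinear} if all the $g_i$ are multiples of a single vector.

\begin{thm}\label{thm:exist}
There is a wall system on $\Conf$ with the following properties.
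\begin{enumerate}
\item[(W1)] $\Omega_u(g)=0$ unless $g\in\Gamma_u$.
\item[(W2)] If $g=k\rho^v_{ij}$ with $k\ge1$, $v$ primitive and $u_i-u_j\in\R_{>0}v$, then $\Omega_u(g)=\gamma_k$. For all other collinear $g$, $\Omega_u(g)=0$.
\end{enumerate}
For each real symmetric Laurent polynomial $f$, with set of exponents $A\subset\Z^n$, this wall system has a section $(f_u)$ with the following properties.
\begin{enumerate}
\item[(S1)] If $\sigma$ sorts $\xi$ and $\tau$ sorts $\eta$, then $f_u$ is supported in $(A+Q_\sigma)\times Q_\tau$.
\item[(S2)] The $Y$-free part of $f_u$ is $f(X)$.
\end{enumerate}
\end{thm}

\section{The Two-Point Case}\label{sec:two}

In this section we prove Theorem \ref{thm:exist} for $n=2$. This case is essentially contained in \cite{Bo}; we give a short direct argument.

Write $Z_i^v=X_i^{v_1}Y_i^{v_2}$ and $W^v=Z_2^v/Z_1^v$. Put $S_u=E^v_{12}$ if $u_1-u_2\in\R_{>0}v$ with $v$ primitive, and $S_u=1$ otherwise. This is a wall system satisfying (W1) and (W2). A section is transformed by $\Ad(E^v_{12})$ when $u_1-u_2$ crosses the ray $\R_{>0}v$ counterclockwise, and on the ray it takes its value from the clockwise side.

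For $\det(v,w)=1$, let $\Psi_{v,w}$ be the composite of the maps $\Ad(E^p_{12})$ over all primitive $p=iv+jw$ with $i,j\ge1$, applied in counterclockwise order. It acts on monomials times power series in $W^v$ and $W^w$.

\begin{prop}\label{prop:two}
We have
\begin{align}
\Psi_{v,w}\bigl(Z_1^v+Z_2^v\bigr)&=Z_1^v+Z_2^v\,\phi(W^w),\label{eq:A}\\
\Psi_{v,w}^{-1}\bigl(Z_1^w+Z_2^w\bigr)&=Z_1^w+Z_2^w\,\phi(W^v).\label{eq:B}
\end{align}
\end{prop}

\begin{proof}
The two sides of \eqref{eq:A} differ by $Z_1^v\,H(W^v,W^w)$, for a power series $H$ that does not depend on the basis $(v,w)$. The reflection exchanging $v$ and $w$ reverses $\omega$ and carries $\Psi_{v,w}$ to its inverse. So the two sides of \eqref{eq:B} differ by $Z_1^w\,H(W^w,W^v)$.

We first compute modulo $W^{2v+2w}$, where only the linear terms of the factors with $i=1$ or $j=1$ contribute. By \eqref{eq:ad},
\begin{align*}
Z_1^{-v}\,\Psi_{v,w}(Z_1^v)&\equiv1+\ka\sum_{j\ge1}[j]W^{v+jw}+\ka\sum_{i\ge2}W^{iv+w},\\
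Z_1^{-v}\,\Psi_{v,w}(Z_2^v)&\equiv W^v-\ka\sum_{i\ge2}W^{iv+w}.
\end{align*}
The sum is $1+W^v\phi(W^w)$. Hence $H$ is divisible by the square of each variable.

Suppose $H\ne0$, and let $N$ be the least total degree of its terms. Write $O(k)$ for a series in $W^v,W^w$ with no terms of degree below $k$. Put $p=v+w$, so that
\[
\Psi_{v,w}=\Psi_{p,w}\circ\Ad(E^p_{12})\circ\Psi_{v,p}.
\]
By the divisibility just shown, substituting $W^p$ for either variable of $H$ produces $O(N+2)$. So \eqref{eq:A} for the basis $(v,p)$, followed by \eqref{eq:E}, gives
\begin{equation}\label{eq:half}
\Ad(E^p_{12})\,\Psi_{v,p}\bigl(Z_1^v+Z_2^v\bigr)=Z_1^v\phi(W^p)+Z_2^v+Z_1^v\,O(N+2).
\end{equation}
Likewise $\Psi_{p,w}F=F'+Z_1^p\,O(N+2)$ and $\Psi_{p,w}G=G'+Z_1^w\,O(N+2)$, where
\begin{align*}
F&=Z_1^p+Z_2^p, & G&=Z_1^w+Z_2^w\phi(W^p),\\
F'&=Z_1^p+Z_2^p\phi(W^w), & G'&=Z_1^w+Z_2^w .
\end{align*}
Define $\{F,G\}=(q^{1/2}G*F-q^{-1/2}F*G)/(q^{1/2}-q^{-1/2})$. Then $\{Z^g,Z^h\}$ is $0$ if $\omega(g,h)=1$, and is $Z^{g+h}$ if $\omega(g,h)=0$. Therefore
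\[
\{F,G\}=Z_1^wZ_2^w\bigl(Z_1^v\phi(W^p)+Z_2^v\bigr),\qquad
\{F',G'\}=Z_1^wZ_2^w\bigl(Z_1^v+Z_2^v\phi(W^w)\bigr).
\]
The map $\Psi_{p,w}$ preserves $\{\,,\}$, and it commutes with ordinary multiplication by $Z_1^wZ_2^w$ because $(w,w)$ is $\omega$-orthogonal to every $\rho_{12}^{p'}$. Dividing by this monomial turns the error $Z_1^{p+w}O(N+2)$ into $Z_1^vW^{-w}O(N+2)$. Together with \eqref{eq:half}, this shows that $H$ has no terms of degree $N$, a contradiction.
\end{proof}

We can now construct the section for $f=X_1+X_2$. Start from $f$ on the ray through $(1,0)$, whose wall fixes $f$, and move counterclockwise. By \eqref{eq:A} we reach the ray through $(0,1)$ with the value $X_1+X_2\phi(Y_2/Y_1)$. Crossing that ray gives $X_1\phi(Y_2/Y_1)+X_2$. Now use \eqref{eq:B} with $v=(0,1)$ and $w=(-1,0)$, multiplied by $X_1X_2$. It shows that we reach the ray through $(-1,0)$ with the value $f$ again. The lower half plane is obtained by exchanging the two points. This gives a section satisfying (S1) and (S2).

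The powers of $X_1X_2$ are constant sections, and products of these sections are sections. Each Laurent polynomial $m_\nu$ is a linear combination of products $(X_1+X_2)^i(X_1X_2)^j$ with $(i+j,j)$ dominated by $\nu$. So (S1) and (S2) carry over to every $f$.

\section{The General Case}\label{sec:general}

We now prove Theorem \ref{thm:exist} for all $n$. We write $R_u$ for the wall system of Section \ref{sec:two}, viewed as a function of $(u_1,u_2)$ on $V\setminus\Delta_{12}$.

\subsection{Construction of the Walls}

Modulo $\ka$ we take $S_u=1$. Suppose that a wall system satisfying (W1) and (W2) is given modulo $\ka^j$. We solve the condition of Lemma \ref{lem:lift} for each $g\neq0$, subject to (W1) and (W2).

If $g\notin\Gamma_u$, the correction at $u$ vanishes, so the solutions near $u$ are the constants. In particular we may take the zero solution if $\sum g_i\ne0$.

Next let $g$ be collinear, and choose an integral form $\ell\ne0$ with $\ell(g)=0$. If $g$ is a sum of elements $h_i\in\Gamma_u$, then the $\ell(h_i)$ lie in one monoid $Q_\sigma$ and add up to zero, so they all vanish. The $h_i$ are then mutually $\omega$-orthogonal, and again there is no correction. The function prescribed by (W2) is locally constant on $g^\perp\cap\Conf$, so it is a solution. It satisfies (W1), since $\rho^v_{ij}\in\Gamma_u$ when $u_i-u_j\in\R_{>0}v$.

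From now on $\sum g_i=0$ and $g$ is not collinear. The exponents $\omega$-orthogonal to $\Delta_{ij}$ are the $\rho^w_{ij}$, so each diagonal meets $g^\perp$ in codimension two. The next two lemmas complete the inductive step. The second provides a global solution, and the first shows that after subtracting a constant it satisfies (W1).

\begin{lem}
The set of $u\in g^\perp\cap\Conf$ with $g\notin\Gamma_u$ is connected.
\end{lem}

\begin{proof}
Let $B=\{u\in g^\perp:g\notin\Gamma_u\}$, and let $u\in B$. Write $\zeta_I=\sum_{i\in I}\zeta_i$. There are a form $\ell$ and a set $I$, maximizing $\ell(u)_I$ among sets of its size, with $\ell(g)_I>0$. Let $u'=(1-s)u+sg$ with $0<s\le1$, and let $J$ be any set of the same size maximizing $\ell(u')_J$. From $\ell(u')_J\ge\ell(u')_I$ and $\ell(u)_J\le\ell(u)_I$ we get $\ell(g)_J>0$. The maximizing sets at points close to $u'$ are among those at $u'$, so $u'$ is interior to $B$ in $g^\perp$.

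Thus the interior of $B$ is star-shaped about $g$ and dense in $B$. Removing subspaces of codimension two leaves it connected and dense.
\end{proof}

\begin{lem}
The monodromy on $g^\perp\cap\Conf$ vanishes.
\end{lem}

\begin{proof}
After renumbering, consider a small loop around $L=\Delta_{12}\cap g^\perp$. Let $L^\circ$ be the complement in $L$ of the other diagonals. The Euclidean projection of $g$ to $\Delta_{12}$ is nonzero and lies in $L$. Hence $L^\circ$ contains points with $\langle u,g\rangle>0$. Near such a point $g$ is not admissible and the solutions are constant. This proves the lemma when $L^\circ$ is connected.

Otherwise some other diagonal meets $L$ in a hyperplane of $L$. This means that $\Delta_{12}\cap\Delta_{kl}\subset g^\perp$, so $g=\rho^w_{12}+\rho^{w'}_{kl}$ with $w'\ne0$. Our hypotheses are invariant under $SL_2(\Z)$, so we may assume that $w'$ is a multiple of $v=(1,0)$. We place the loop at a point $u^0\in L^\circ$ so general that the only exponents $\omega$-orthogonal to it are those orthogonal to all of $L$. These form the lattice
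\[
M^0=\{\rho^p_{12}+s\rho^v_{kl}\ :\ p\in\Z^2,\ s\in\Z\}.
\]

We now build a model for the wall system near $u^0$. Let $T$ be the product of the $E^v_{ij}$ with $\rho^v_{ij}\in M^0$ and $\xi^0_i>\xi^0_j$. There is one factor if $\{k,l\}$ is disjoint from $\{1,2\}$, and there are two otherwise. In both cases $\log T$ is a series in the variables $X_i^{\pm1}$ with $i\ge3$, whose coefficients are symmetric Laurent polynomials in $X_1,X_2$. Replace these coefficients by their sections from Section \ref{sec:two}, and exponentiate. We obtain a family $T_u$ that transforms as a section of $(R_u)$. By (S1), $R_u$ and $T_u$ lie in a common group $G_Q$. Put
\[
S'_u=\pi^0_u(R_u*T_u),\qquad u\notin\Delta_{12}.
\]
For $u'$ near $u$ we have
\[
R_u*T_u=\pi^-_{u'}(R_u)*R_{u'}*T_{u'}*\pi^+_{u'}(R_u).
\]
Hence $S'_{u'}=\pi^0_{u'}(R_u*T_u)=\pi^0_{u'}(S'_u)$. So $S'$ is a wall system, to all orders in $\ka$.

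We claim that for each exponent $h$ and each order below $j$, the $h$-coordinates of $S$ and $S'$ agree on a small ball about $u^0$ with $\Delta_{12}$ removed. There are four cases.

\begin{enumerate}
\item If $h\notin M^0$, both coordinates vanish there.
\item Let $h=\rho^p_{12}$. Discarding the monomials that involve an index $i\ge3$ is multiplicative on the exponents in question, and turns $S'_u$ into $R_u$. This agrees with (W2).
\item Let $h$ be $Y$-free. Discarding the monomials that involve $Y$ is also multiplicative. It turns $T_u$ into $T$ and makes all factors commute. This again agrees with (W2).
\item For any other $h=(a;b)$ we use induction on the order. By Lemma \ref{lem:lift}, the difference of the two coefficients is locally constant on the intersection of $h^\perp$ with a small punctured ball. This set is connected, since $\Delta_{12}\not\subset h^\perp$. It contains the points $u^0+\delta h$ for small $\delta>0$. There $\langle\eta,b\rangle>0$, because $b$ is a nonzero multiple of $\eps_1-\eps_2$. So both coefficients vanish at these points, by (W1) for $S$ and $R$, and (S1) for $T$.
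\end{enumerate}

This proves the claim. It follows that the coefficient of $\ka^j$ in the $g$-coordinate of $S'$ is a single-valued solution near $u^0$.
\end{proof}

\subsection{Construction of the Sections}

Modulo $\ka$ we take $f_u=f(X)$. Suppose that a section satisfying (S1) and (S2) is given modulo $\ka^j$, and consider the coefficient of $\ka^jZ^g$, where $g=(a;b)$. If $b=0$, only $Y$-free terms enter the condition. These commute, so we may take the coefficient to be zero.

Let $b\ne0$, and let $B\subset\Conf$ be the set where (S1) forbids $g$. It is nonempty, and near each of its points the solutions are constant. It is a union of sets of the forms
\[
\{u\in\Conf:\sigma\text{ sorts }\xi\}\qquad\text{and}\qquad\{u\in\Conf:\tau\text{ sorts }\eta\}.
\]
Each of these is connected. Any two of them meet, since those of the first kind contain all points of $\Conf$ with $\xi=0$, and those of the second kind contain all points with $\eta=0$. So $B$ is connected, and it remains to show that the monodromy vanishes.

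Consider a loop around $\Delta_{12}$. The other diagonals do not disconnect $\Delta_{12}$, so we may place the loop anywhere on it. If $b\notin\Z(\eps_1-\eps_2)$, we place it where $\langle\eta,b\rangle>0$. It then lies in $B$.

If $b\in\Z(\eps_1-\eps_2)$, we place the loop at a point $u^0$ that is $\omega$-orthogonal only to the exponents $\rho^p_{12}$. Then $S_u=R_u$ for $u\in\Conf$ near $u^0$. Let $f'_u$ be the section of $(R_u)$ obtained from $f$ by treating $X_3,\dots,X_n$ as constants. Near $u^0$, the conditions for exponents $(a';b')$ with $b'\in\Z(\eps_1-\eps_2)$ involve only exponents of this kind. By induction on the order, their coefficients in $f_u$ and $f'_u$ agree near $u^0$ in all orders below $j$. Indeed, for $b'=0$ this is (S2). For $b'\ne0$ the difference is constant on a punctured ball, and both coefficients vanish where $\langle\eta,b'\rangle>0$. Hence $f'$ provides a single-valued solution. This completes the proof of Theorem \ref{thm:exist}. \qed

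\subsection{Identification with the Pieri Operators}

Fix a point $u^*=(0;\eta^*)$ with $\eta^*_1>\dots>\eta^*_n$.

\begin{prop}\label{prop:ident}
The map $f\mapsto f_{u^*}$ is an algebra homomorphism for $*$, and it sends $e_k$ to $D_k$.
\end{prop}

\begin{proof}
A section that satisfies (S1) for some finite set $A$ is determined by its $Y$-free part. Indeed, in the difference of two such sections, each coefficient of lowest order in $\ka$ is constant on $\Conf$. For $b\ne0$ this constant is zero, as we see at a point with $\langle\eta,b\rangle>0$. Sums and $*$-products of such sections are again such sections, and their $Y$-free parts add and multiply. This proves the first assertion.

Now let $f=e_k$. Every ordering sorts $\xi=0$. So (S1) shows that each $X$-exponent $a$ in $f_{u^*}$ has total sum $k$, and has sum at most $\min(|J|,k)$ over each set $J$. Thus $a=\eps_I$ with $|I|=k$. Similarly all elements of $\Gamma_{u^*}$ are $X$-free, and (W2) gives $S_{u^*}=\prod_{i<j}E^{(0,1)}_{ij}$.

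Fix $I$, and let $U_I\subset\Conf$ be the connected open set where $\xi_i>\xi_j$ for all $i\in I$ and $j\notin I$. There the $X$-exponents of $f_u$ lie in $\eps_I+Q_\sigma$, for any $\sigma$ sorting $\xi$. So the condition on a term $X^{\eps_I}Y^b$ involves only terms of the same form and $X$-free coordinates of $S_u$. By (W2) the latter come from pairs with $\xi_i=\xi_j$, and they commute with these terms. The coefficient of $X^{\eps_I}Y^b$ is therefore constant on $U_I$. For $b\ne0$ it vanishes where $\langle\eta,b\rangle>0$. Hence on $U_I$ the part of $f_u$ with $X$-exponent $\eps_I$ is just $X^{\eps_I}$.

Take $u'=(\delta\eps_I;\eta^*)$ with $\delta>0$ small. Since $\omega(u',\rho^{(0,1)}_{ij})=\xi'_j-\xi'_i$, the element $\pi^+_{u'}(S_{u^*})$ is the product of the $E^{(0,1)}_{ij}$ with $i<j$, $i\notin I$ and $j\in I$. For these pairs $\omega(\rho^{(0,1)}_{ij},(\eps_I;b))=-1$. By \eqref{eq:E}, the inverse of this element sends $X^{\eps_I}$ to the term of $D_k$ indexed by $I$.
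\end{proof}

\section{Heights and Positivity}\label{sec:pos}

We will follow the coefficient of $Z^g$ along the ray $u+sg$, $s\ge0$, and compare its values on the two sides of each wall. The induction uses the following quantity. Write $\sigma(a)=\sum_i\sigma_ia_i$, where $\sigma_i$ is the position of $i$ in the ordering $\sigma$.

\begin{defn}
The \textbf{height} $\hgt_u(g)$ of $g=(a;b)$ at $u=(\xi;\eta)$ is the maximum of $\sigma(a)+\tau(b)$ over all $\sigma$ sorting $\xi$ and $\tau$ sorting $\eta$. The \textbf{rank} of $u$ is the rank of the lattice $M_u=\{g\in M:\omega(u,g)=0\}$.
\end{defn}

The height is an integer with three properties.
\begin{enumerate}
\item[(H1)] It does not increase under small perturbations of $u$.
\item[(H2)] $\hgt_u(g-h)<\hgt_u(g)$ for nonzero $h\in\Gamma_u$.
\item[(H3)] $\hgt_{u+sg}(g)\le\hgt_u(g)$ for $s\ge0$.
\end{enumerate}
The first two follow from the definitions. For the third, note that $\sigma$ sorts $\xi$ exactly when it minimizes $\sigma(\xi)$. So if $\sigma$ sorts $\xi$ and $\sigma'$ sorts $\xi+sa$ with $s>0$, then $\sigma'(a)\le\sigma(a)$.

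The next lemma is a form of the perturbation argument of \cite{GPS}.

\begin{lem}\label{lem:reorder}
Suppose the coordinates of $S\in G_Q$ are supported on a lattice of rank two on which $\omega\ne0$. Write $S$ as a product of factors supported on single rays, with the ray of $h$ to the left of the ray of $h'$ when $\omega(h,h')>0$. Let $\Omega^{\rm in}(h)$ be the coordinates of these factors, and define $\Omega^{\rm out}(h)$ using the opposite order. Then $\Omega^{\rm out}(g)-\Omega^{\rm in}(g)$ is a nonnegative linear combination of products $\Omega^{\rm in}(h_1)\cdots\Omega^{\rm in}(h_p)$ with $p\ge2$ and $\sum h_i=g$.
\end{lem}

\begin{proof}
The Baker--Campbell--Hausdorff formula gives a universal expression of this form, and only the signs are in question. We may discard all exponents other than the summands of $g$. Replace each remaining $\Omega^{\rm in}(h)$ by a sum of many commuting variables of square zero. It suffices to show that $\Omega^{\rm out}(g)$ has nonnegative coefficients in these variables.

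Now $S$ is a finite product of factors $1+c\,\theta\hat Z^h$, where $c\ge0$ and $\theta$ is a nonconstant monomial in the new variables. Two such factors satisfy
\[
(1+A)*(1+B)=(1+B)*(1+A*B-B*A)*(1+A).
\]
Call a pair of factors an inversion if their exponents $h,h'$, read from left to right, have $\omega(h,h')>0$. For an adjacent inversion, the new middle factor again has $c\ge0$, by \eqref{eq:comm}. Define the level of an inversion as the larger of the degrees of its two monomials $\theta$. A swap removes one inversion and creates only inversions of higher level. The levels are bounded, so the process ends, and the factors are then in the opposite order.
\end{proof}

\begin{prop}\label{prop:wallpos}
If $u\in\Conf$ has rank one, then $\Omega_u(g)\in\Pos$ for all $g$.
\end{prop}

\begin{proof}
We use induction on $\hgt_u(g)$, which is positive whenever $\Omega_u(g)\ne0$. We may assume that $u\in g^\perp$ and, by (W2), that $g$ is not collinear and $\sum g_i=0$. The function $\Omega_u(g)$ on $g^\perp$ is constant near any point of rank one. By (H1) we may therefore perturb $u$ within $g^\perp$, keeping it of rank one, so that the ray $u+sg$ avoids the diagonals and all points of rank at least three. This is possible because those points lie in countably many subspaces of codimension two in $g^\perp$.

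For large $s$ we have $\langle u+sg,g\rangle>0$, so $\Omega_{u+sg}(g)=0$. Along the ray, the value can change only at points $u'$ that are $\omega$-orthogonal to a summand of $g$ not proportional to $g$. Since $u$ has rank one, there are finitely many such points. At each of them $M_{u'}$ has rank two and $\omega$ is nonzero on it.

Apply Lemma \ref{lem:reorder} to $S_{u'}$. By Definition \ref{def:wall}, for small $\delta>0$ we have
\[
\Omega^{\rm in}(h)=\Omega_{u'+\delta h}(h),\qquad \Omega^{\rm out}(h)=\Omega_{u'-\delta h}(h).
\]
So $\Omega_{u'-\delta g}(g)-\Omega_{u'+\delta g}(g)$ is a polynomial with nonnegative coefficients in the $\Omega_{u'+\delta h}(h)$, where $h$ and $g-h$ are nonzero elements of $\Gamma_{u'}$. For all but countably many $\delta$, the point $u'+\delta h$ has rank one. By (H1)--(H3), the height of $h$ there is less than $\hgt_u(g)$. Hence each jump lies in $\Pos$, and $\Omega_u(g)$ is the sum of the jumps.
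\end{proof}

\begin{prop}\label{prop:secpos}
If $f$ has nonnegative coefficients and $u\in\Conf$ has rank zero, then every coefficient of $f_u$ lies in $\Pos$.
\end{prop}

\begin{proof}
Consider the coefficient of $Z^g$, where $g=(a;b)$. We use induction on $\hgt_u(g)$. By (S1), this is bounded below on the support of $f_u$, uniformly in $u$. By (S2) we may assume $b\ne0$. Since $S_u=1$, the coefficient is constant near $u$. We may thus perturb $u$, keeping it of rank zero, so that the ray $u+sg$ avoids the diagonals and all points of rank at least two.

For large $s$ we have $\langle\eta+sb,b\rangle>0$, and the coefficient vanishes. Only finitely many coordinates of the wall system enter its condition, so it changes at finitely many points $u'$ of the ray. At such a point $S_{u'}$ has coordinates $\Omega_k$ on the multiples $kh$ of a single exponent $h\in\Gamma_{u'}$. They lie in $\Pos$ by Proposition \ref{prop:wallpos}. Also $\omega(h,g)\ne0$, because $u$ has rank zero.

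Since $\omega(u'-\delta g,h)=\delta\,\omega(h,g)$, we pass from $f_{u'+\delta g}$ to $f_{u'-\delta g}$ by $\Ad(S_{u'})^{\pm1}$, where the sign is that of $\omega(h,g)$. By \eqref{eq:ad}, on the terms with exponent in $g+\Z h$ this map is multiplication by
\[
\exp\Bigl(\sum_k\Omega_k\,\bigl[\,k\,|\omega(h,g)|\,\bigr]\,Z^{kh}\Bigr).
\]
The jump is therefore a $\Pos$-linear combination of the coefficients of $Z^{g-kh}$, $k\ge1$, in $f_{u'+\delta g}$. We may take $u'+\delta g$ of rank zero. These coefficients then lie in $\Pos$ by (H1)--(H3) and induction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:op}}

By Proposition \ref{prop:ident}, the $D_k$ commute and $D_f=f_{u^*}$. Its $Y$-free part is given by (S2). Choose $u'$ of rank zero near $u^*$ with $\xi'_1>\dots>\xi'_n$. Then $\pi^+_{u'}(S_{u^*})=1$. So any given coefficient of $f_{u^*}$ equals the corresponding coefficient of $f_{u'}$ when $u'$ is close enough, and Proposition \ref{prop:secpos} applies. \qed

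\section{The Gap Case}\label{sec:gap}

From now on $\ka=\ka_0$ and $q\le t<1$. To pass from Theorem \ref{thm:op} to actual coefficients we must sum the series, and this is where horizontal strips enter. For $\zeta\in\R^n$ put $y(\zeta)=(q^{-\zeta_i}t^i)_i$.

\begin{prop}\label{prop:conv}
Let $\la/\mu$ be a horizontal strip, where $\la$ has at most $n$ rows, and let $d=\la-\mu$. For any symmetric polynomial $f$, the coefficient of $X^d$ in $D_f$ converges absolutely at $Y=y(\mu+d/2)$, and its sum is $[P_\la]\,fP_\mu$.
\end{prop}

\begin{proof}
By linearity we may take $f=e_{k_p}\cdots e_{k_1}$. The definition of $*$ gives
\[
\bigl(X^aF(Y)\bigr)*\bigl(X^{a'}G(Y)\bigr)=X^{a+a'}F(q^{-a'/2}Y)\,G(q^{a/2}Y).
\]
So the coefficient of $X^d$ in $D_{k_p}*\dots*D_{k_1}$ is a finite sum over the sequences
\[
\mu=\mu^0,\ \mu^1,\ \dots,\ \mu^p=\la,\qquad \mu^s=\mu^{s-1}+\eps_{I_s},\quad |I_s|=k_s .
\]
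At $Y=y(\mu+d/2)$, the factor coming from $D_{k_s}$ is evaluated at $y(\mu^{s-1}+\eps_{I_s}/2)$. It is the product of the series
\[
\phi\bigl(q^{\mu^{s-1}_i-\mu^{s-1}_j-1/2}\,t^{j-i}\bigr),\qquad i<j,\ i\notin I_s,\ j\in I_s .
\]
Since $\mu_i\ge\la_{i+1}$, every $\mu^s$ is a partition. For the displayed pairs we have
\[
\mu^{s-1}_i\ge\mu_i\ge\la_j\ge\mu^{s-1}_j+1 .
\]
Each argument of $\phi$ is thus at most $q^{1/2}t$, which lies inside the disc of convergence. The sum is then exactly the result of applying (M1) $p$ times.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gap}}

By Theorem \ref{thm:op}, the coefficient of $X^d$ in $D_f$ is a power series in the ratios $Y_{i+1}/Y_i$, with nonnegative coefficients and constant term $[x^d]f$. At $Y=y(\mu+d/2)$ these ratios are
\[
Y_{i+1}/Y_i=t\,q^{(d_i+d_{i+1})/2}\cdot q^{\mu_i-\la_{i+1}} .
\]
Absorbing the first factor into the coefficients gives $L_{f,d}$, and Proposition \ref{prop:conv} gives the stated identity. For the last assertion take $n$ large and $f=P_\nu$, which has nonnegative coefficients by (M2). \qed

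\section{The Overlap Case}\label{sec:overlap}

We reduce Theorem \ref{thm:overlap} to the gap case. Let $N\ge2$, and suppose that each column of $\la/\mu$ has $0$, $1$ or $N$ boxes. Call such a column \emph{empty}, \emph{single} or \emph{full}, respectively, and let $p$ be the number of full columns. Define $\tilde\la$ and $\tilde\mu$ by putting
\[
\tilde\la'_j=\tilde\mu'_j=\mu'_j+1
\]
for each full column $j$, and leaving the other columns of $\la$ and $\mu$ unchanged.

These are partitions. Indeed, let $j$ be full. If $j-1$ is not full, then $\mu'_{j-1}\ge\la'_{j-1}-1\ge\la'_j-1\ge\mu'_j+1$. If $j+1$ is not full, then $\la'_{j+1}\le\mu'_{j+1}+1\le\mu'_j+1$. The skew diagram $\tilde\la/\tilde\mu$ is the horizontal strip formed by the single columns of $\la/\mu$.

\begin{prop}\label{prop:full}
There is a constant $C>0$ such that
\[
P_{\la/\mu}(x_1,\dots,x_N)=C\,(x_1\cdots x_N)^p\,P_{\tilde\la/\tilde\mu}(x_1,\dots,x_N).
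\]
\end{prop}

\begin{proof}
In a tableau $T$ of shape $\la/\mu$ with entries at most $N$, each full column contains $1,\dots,N$. A single box can adjoin a full column only to the right of its top box or to the left of its bottom box. So the full columns put no constraint on the other entries. Deleting them is therefore a bijection $T\mapsto\tilde T$ onto the tableaux of shape $\tilde\la/\tilde\mu$ with entries at most $N$. It remains to show that $\psi_T/\psi_{\tilde T}$ is constant.

By (M2), each weight is a product of contributions from pairs of columns $i<j$. A pair of single columns contributes equally to the two weights. We claim that every other pair contributes an amount independent of the tableau. If $j$ is empty or $i$ is full, there are no factors. If $i$ is empty, there is one factor for each box in column $j$, and it depends only on the position of that box.

The remaining case is that $i$ is single and $j$ is full. Let $s_0$ be the entry in column $i$, and put $c=\mu'_i-\mu'_j$. The entry $s$ of column $j$ contributes $\psi(c-s+1,\,j-i)$ if $s<s_0$, nothing if $s=s_0$, and $\psi(c-s+2,\,j-i)$ if $s>s_0$. The product is
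\[
\prod_{k=0}^{N-2}\psi(c-k,\,j-i),
\]
which does not depend on $s_0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:overlap}}

In $N$ variables, the $P_\nu$ with at most $N$ rows form a basis, and multiplication by $x_1\cdots x_N$ sends $P_\nu$ to $P_{\nu+(1^N)}$ by (M1). By Theorem \ref{thm:gap} and (M3), $P_{\tilde\la/\tilde\mu}$ is a nonnegative combination of the $P_\nu$. Proposition \ref{prop:full} shows that the same is true of $P_{\la/\mu}(x_1,\dots,x_N)$. By (M3), this proves the second assertion for $N\ge2$; the case $N=1$ is part of Theorem \ref{thm:gap}.

For the first assertion take $N=2$. If some column of $\la/\mu$ has more than two boxes, then $P_{\la/\mu}(x_1,x_2)=0$, and so $c^\la_{\mu\nu}=0$. Otherwise the second assertion applies. \qed

\begin{proof}[Proof of Corollary \ref{cor:products}]
For $n\le3$, $P_\nu$ is a power of $x_1\cdots x_n$ times a Macdonald polynomial with at most two rows, so Theorem \ref{thm:overlap} applies.

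For the second statement, $P_\nu$ has degree at most $\nu_1$ in each variable. It is therefore a linear combination of products of at most $\nu_1$ elementary symmetric polynomials. By (M1), every $\la$ occurring in $P_\mu P_\nu$ contains $\mu$ and satisfies $\la_{i+1}\le\mu_{i+1}+\nu_1\le\mu_i$. Hence $\la/\mu$ is a horizontal strip, and Theorem \ref{thm:gap} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} P.~Alexandersson and R.~Mickler, \emph{New cases of the Strong Stanley Conjecture}, arXiv:2309.13870.

\bibitem{Bo} P.~Bousseau, \emph{Strong positivity for the skein algebras of the $4$-punctured sphere and of the $1$-punctured torus}, Comm. Math. Phys. \textbf{398} (2023); arXiv:2009.02266.

\bibitem{GM} V.~Gorin and A.~W.~Marcus, \emph{Crystallization of random matrix orbits}, Int. Math. Res. Not. (2020); arXiv:1706.07393.

\bibitem{GHKK} M.~Gross, P.~Hacking, S.~Keel and M.~Kontsevich, \emph{Canonical bases for cluster algebras}, J. Amer. Math. Soc. \textbf{31} (2018), 497--608.

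\bibitem{GPS} M.~Gross, R.~Pandharipande and B.~Siebert, \emph{The tropical vertex}, Duke Math. J. \textbf{153} (2010), 297--362.

\bibitem{Hi} T.~Hikita, \emph{A proof of the Stanley--Stembridge conjecture}, arXiv:2410.12758.

\bibitem{KS} M.~Kontsevich and Y.~Soibelman, \emph{Wall-crossing structures in Donaldson--Thomas invariants, integrable systems and mirror symmetry}, arXiv:1303.3253.

\bibitem{Mac} I.~G.~Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{Mic} R.~Mickler, \emph{Hidden structure of Jack Littlewood--Richardson coefficients}, arXiv:2605.10608.

\bibitem{Naq} Y.~Naqvi, \emph{A product formula for certain Littlewood--Richardson coefficients for Jack and Macdonald polynomials}, arXiv:1406.3391.

\bibitem{NS} Y.~Naqvi and S.~Sahi, \emph{A combinatorial formula for certain binomial coefficients for Jack polynomials}, arXiv preprint, July 2018.

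\bibitem{OA} OpenAI, \emph{Elementary positivity of chromatic quasisymmetric functions}, preprint, September 2026, github.com/openai/math.

\bibitem{Sa} S.~Sahi, \emph{Binomial coefficients and Littlewood--Richardson coefficients for Jack polynomials}, Int. Math. Res. Not. (2011), no.~7, 1597--1612.

\bibitem{Sch} C.~Schwer, \emph{Galleries, Hall--Littlewood polynomials, and structure constants of the spherical Hecke algebra}, Int. Math. Res. Not. (2006).

\bibitem{St} R.~P.~Stanley, \emph{Some combinatorial properties of Jack symmetric functions}, Adv. Math. \textbf{77} (1989), 76--115.

\bibitem{Yip} M.~Yip, \emph{A Littlewood--Richardson rule for Macdonald polynomials}, Math. Z. \textbf{272} (2012), 1259--1290.

\end{thebibliography}

\end{document}
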